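\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Th}{\mathrm{Th}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\G}{\mathcal{G}}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exa}[equation]{Example}

\title{Iterating first-order approximations in independence logic:\\
resplendent models need not be chronically resplendent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The first-order consequences of independence logic are axiomatized by means of first-order approximations, and these approximations are exact precisely in the resplendent models. We prove that exactness cannot always be passed on from a sentence to a team witnessing it: in every regular uncountable cardinality there is a resplendent graph that is not chronically resplendent. This answers an old question about resplendent models. We also show that all resplendent models of true arithmetic are chronically resplendent, and we determine which of them are totally resplendent.
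\end{abstract}

\section{Introduction}

Independence logic \cite{GV} is obtained from first-order logic by admitting atoms
$$u \bot_w v,$$
which are evaluated on teams, that is, on sets of assignments. Its sentences have the strength of existential second-order ($\Sigma^1_1$) sentences, and its validities cannot be enumerated. Hannula \cite{Han} nevertheless gave a deduction system that yields all first-order consequences of its sentences, after Kontinen and V\"a\"an\"anen \cite{KV} had done so for dependence logic. Both proofs follow Barwise \cite{Bar}. They attach to a sentence $\phi$ first-order approximations $\Phi^0,\Phi^1,\ldots$, and they rest on the fact that
\begin{equation}\label{exact}
M\models \phi \leftrightarrow \bigwedge_n \Phi^n
\end{equation}
when $M$ is countable and recursively saturated. The completeness theorems were later extended to open formulas \cite{Kon,Yang}.

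Equivalence (\ref{exact}) is what lets first-order reasoning control a second-order semantics, so one wants to know how far it reaches. A sentence is made true by a team, and its subformulas then speak about that team. One would therefore like (\ref{exact}) to remain available after the team has been chosen. This leads to three demands of increasing strength on a model $M$.
\begin{enumerate}
\item Equivalence (\ref{exact}) holds in $M$ for all sentences with parameters.
\item In addition, every true sentence is witnessed by a team $X$ such that $(M,X)$ again meets the first demand.
\item There is a countably generated family of teams, a general model in the sense of Galliani \cite{Gal}, inside which such choices can be repeated indefinitely.
\end{enumerate}
We will see that these are three classical notions of model theory: \emph{resplendency}, \emph{chronic resplendency} and \emph{total resplendency}.

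For countable models the three notions coincide, by work of Barwise and Schlipf \cite{BS}, Ressayre \cite{Res} and Schmerl \cite{Sch}. The proofs enumerate the model in order type $\omega$ and say nothing about larger models. Whether every resplendent model is chronically resplendent is an old question of this subject; see \cite{Sch} and the survey \cite{Kos}. We know of no earlier solution.

In this paper we answer the question negatively, in ZFC. For each regular uncountable $\kappa$ we construct a resplendent graph $H$ of cardinality $\kappa$. We then give one $\Sigma^1_1$ sentence that is true in $H$, all of whose witnesses define an infinite set of cardinality less than $\kappa$. No resplendent model defines such a set.

We also prove a result in the opposite direction. A resplendent model that defines a $\Pi_1$-sound model of Peano arithmetic is always chronically resplendent. It is totally resplendent if and only if the nonstandard numbers have countable coinitiality. It follows that the three notions are pairwise distinct already in cardinality $\aleph_1$.

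The graph is built with the end extension theorem of MacDowell and Specker \cite{MS}. The positive result uses the arithmetized completeness theorem, together with the familiar device of identifying a resplendent model with one of its inner models. That device goes back to \cite{BS} and appears in the work of Bovykin and Kaye on order types \cite{BK}. The new step is Proposition \ref{small}. It shows that the bare graph $H$ retains enough of the model of arithmetic from which it was built to constrain every expansion.

Section \ref{pre} collects the definitions and the known results that we use. Section \ref{link} matches the three demands above with the three kinds of resplendency. The counterexample is constructed in Section \ref{sep}, and Section \ref{arith} deals with models that define arithmetic. We close with some examples and open questions.

\section{Preliminaries}\label{pre}

Unless we say otherwise, models are infinite and have a finite vocabulary. A single letter may denote a finite tuple of variables, elements or relations. The word \emph{definable} always allows parameters. A model $K$ is definable in $M$ if its universe is a definable subset of $M$ and its basic relations and functions are definable in $M$. We write $\I$ for independence logic. Only the following part of its semantics is needed.

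\begin{defn}
A sentence of $\I$ is in \emph{normal form} if it has the shape
$$\phi=\forall x\exists y\Big(\bigwedge_{1\le i\le m}u_i\bot_{w_i}v_i\wedge\theta\Big),$$
where $u_i,v_i,w_i$ are tuples of variables from $y$ and $\theta$ is a quantifier-free first-order formula. A \emph{witnessing team} for $\phi$ in $M$ is a set $X$ of assignments to $xy$ such that:
\begin{enumerate}
\item $x$ takes all possible values in $X$;
\item every $s\in X$ satisfies $\theta$;
\item if $s,s'\in X$ and $s(w_i)=s'(w_i)$, then some $s''\in X$ has $s''(u_iw_i)=s(u_iw_i)$ and $s''(v_i)=s'(v_i)$.
\end{enumerate}
\end{defn}

The sentence $\phi$ is true in $M$ exactly when it has a witnessing team. We identify $X$ with the relation $\{s(xy)\mid s\in X\}$. The three conditions are first-order in $(M,X)$, so $\phi$ is equivalent to a $\Sigma^1_1$ sentence. Parameters are treated as constant symbols.

\begin{prop}[\cite{Han}]\label{han}
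Every sentence of $\I$ is equivalent to one in normal form. For each $\phi$ in normal form there is a recursive sequence $\Phi^0,\Phi^1,\ldots$ of first-order sentences in the same vocabulary such that $\phi\models\Phi^n$ for all $n$, and $\phi$ holds in every countable recursively saturated model of $\{\Phi^n\mid n\in\omega\}$.
\end{prop}

We also need the usual translation in the other direction, together with what it says about witnesses.

\begin{lem}\label{trans}
Each $\Sigma^1_1$ sentence $\exists R\,\theta$ is equivalent, in infinite models, to a sentence $\phi$ in normal form with the following property. If $X$ is a witnessing team for $\phi$ in $M$, then relations $R$ satisfying $\theta$ are definable in $(M,X)$.
\end{lem}
\begin{proof}
Represent each quantified relation as the set on which two new functions agree, and Skolemize. As in \cite[Chapter 6]{Vaa}, bring the result to the form $\exists f_1\ldots f_k\forall x\,\theta'$, where $\theta'$ is quantifier-free and each $f_i$ occurs only as $f_i(x^i)$, for a tuple $x^i$ of distinct variables from $x$. These steps only add or duplicate function symbols, so any solution $f_1,\ldots,f_k$ defines a solution $R$. Let $z$ be a copy of $x$, let $z^i$ be the corresponding copy of $x^i$, and put
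$$\phi=\forall x\exists z\exists y_1\ldots\exists y_k\Big(\bigwedge_i y_i\bot_{z^i}y_i\wedge z=x\wedge\theta'\big(y_i/f_i(x^i)\big)_{i\le k}\Big).$$
A solution $f_1,\ldots,f_k$ gives a witnessing team. Conversely, the projections of a witnessing team to the tuples $x^iy_i$ are the graphs of a solution.
\end{proof}

A $\Sigma^1_1$ sentence $\exists R\,\theta(R,a)$ with parameters $a$ from $M$ is \emph{consistent with} $M$ if $\Th(M,a)\cup\{\theta\}$ has a model. By compactness, this is the same as being true in some elementary extension of $M$. Relations $R$ on $M$ that satisfy $\theta$ are its \emph{witnesses}.

\begin{defn}
Let $M$ be a model.
\begin{enumerate}
\item $M$ is \emph{resplendent} if every $\Sigma^1_1$ sentence consistent with $M$ has witnesses in $M$.
\item $M$ is \emph{chronically resplendent} if every such sentence has witnesses $R$ for which $(M,R)$ is resplendent.
\item $M$ is \emph{totally resplendent} if there are relations $R_0,R_1,\ldots$ on $M$ such that each $M_k=(M,R_0,\ldots,R_{k-1})$ is resplendent, and every $\Sigma^1_1$ sentence with parameters that is true in some $M_k$ has witnesses definable in some $M_l$.
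\end{enumerate}
\end{defn}

\begin{prop}[\cite{BS,Res}]\label{known}
Every model is elementarily equivalent to a countable recursively saturated model. Countable recursively saturated models are resplendent. Resplendent models are recursively saturated.
\end{prop}

The next lemma is standard. We include the proof since all three parts will be used.

\begin{lem}\label{basic}
Let $M$ be resplendent.
\begin{enumerate}
\item[(a)] Every infinite definable subset of $M$ is in bijection with $M$.
\item[(b)] Every model definable in $M$ is resplendent.
\item[(c)] Any two elementarily equivalent models definable in $M$ are isomorphic.
\end{enumerate}
\end{lem}
\begin{proof}
In each case the conclusion is given by a $\Sigma^1_1$ sentence about $M$ with finitely many parameters $a$. It suffices to verify that sentence in a countable recursively saturated model $(M^0,a^0)\equiv(M,a)$. For (a) this is clear.

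For (b), let $K$ be definable in $M$, and let $\exists R\,\theta(R,b)$ be consistent with $K$. Include $b$ among the parameters $a$. The corresponding model $(K^0,b^0)$ defined in $M^0$ is countable, recursively saturated and elementarily equivalent to $(K,b)$. By Proposition \ref{known} it has witnesses for $\theta$.

For (c), let $K$ and $L$ be the two corresponding models defined in $M^0$. They are elementarily equivalent. Suppose that $(K,u)\equiv(L,v)$ and $u'\in K$. The formulas
$$y\in L\qquad\text{and}\qquad \chi^K(u,u')\leftrightarrow\chi^L(v,y)\quad\text{for all }\chi$$
form a recursive, finitely satisfiable type over $M^0$. Hence $(K,uu')\equiv(L,vv')$ for some $v'$. The same holds with $K$ and $L$ exchanged, and a back-and-forth argument gives an isomorphism.
\end{proof}

By part (b), totally resplendent models are chronically resplendent.

\section{Exactness of the approximations}\label{link}

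\begin{defn}
A \emph{general model} over $M$ is a set $\G$ of relations on $M$ that contains every relation definable in $(M,S)$, for each finite tuple $S$ from $\G$. It is \emph{exact} if the following holds for every such $S$ and every sentence $\phi$ in normal form with parameters: if all approximations of $\phi$ are true in $(M,S)$, then $\phi$ has a witnessing team in $\G$.
\end{defn}

\begin{prop}\label{three}
Let $M$ be a model. Sentences of $\I$ are taken in normal form and may contain parameters.
\begin{enumerate}
\item[(a)] $M$ is resplendent if and only if (\ref{exact}) holds for all sentences $\phi$.
\item[(b)] $M$ is chronically resplendent if and only if it is resplendent and every true sentence has a witnessing team $X$ such that $(M,X)$ is resplendent.
\item[(c)] If there is an exact general model over $M$, then $M$ is chronically resplendent. There is a countably generated one if and only if $M$ is totally resplendent.
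\end{enumerate}
\end{prop}
\begin{proof}
We first observe that $\phi$, with parameters $a$, is consistent with $M$ if and only if all $\Phi^n$ hold in $M$. If $\phi$ holds in a model of $\Th(M,a)$, then all $\Phi^n$ belong to $\Th(M,a)$. If they all belong to it, then $\phi$ holds in a countable recursively saturated model of this theory, by Proposition \ref{han}. Together with Lemma \ref{trans}, this proves (a).

In (b), the implication from left to right holds because being a witnessing team is a first-order condition. For the converse, translate a consistent $\Sigma^1_1$ sentence by Lemma \ref{trans}, and take a witnessing team $X$ with $(M,X)$ resplendent. The witnesses $R$ are definable in $(M,X)$, so $(M,R)$ is resplendent by Lemma \ref{basic}(b).

For (c), let $\G$ be exact and let $S$ be a tuple from $\G$. By the observation and Lemma \ref{trans}, each $\Sigma^1_1$ sentence consistent with $(M,S)$ has witnesses in $\G$. So all the models $(M,S)$ are resplendent, and $M$ is chronically resplendent. If $\G$ is generated by $R_0,R_1,\ldots$, then this sequence shows that $M$ is totally resplendent.

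Conversely, suppose that $R_0,R_1,\ldots$ show total resplendency. Let $\G$ consist of the relations definable in some $M_k$. If $S$ is from $\G$, then $(M,S)$ is resplendent by Lemma \ref{basic}(b). A sentence whose approximations hold in $(M,S)$ is therefore true, by (a). The existence of a witnessing team for it is a $\Sigma^1_1$ sentence over some $M_k$, so there is a witnessing team in $\G$.
\end{proof}

\section{The Separation Theorem}\label{sep}

Fix a regular uncountable cardinal $\kappa$. A set is \emph{small} if its cardinality is less than $\kappa$.

\subsection{The roadmap for the proof}
\begin{enumerate}
\item We code the countable random graph $G$ in arithmetic and pass to an elementary extension $N$ of cardinality $\kappa$ whose bounded sets are small. The graph of $N$ is our model $H$.
\item The graph $H$ is resplendent, because every witness that it needs is already present, uniformly in the parameters, in $G$.
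\item We write down a $\Sigma^1_1$ sentence $\sigma$, true in $H$. It asks for a linear order $\prec$ and an induced path indexed by $\prec$, such that pieces of the path can be cut out by neighbourhoods of vertices.
\item Given arbitrary witnesses for $\sigma$, we show that a piece of the path is definable in $N$, although the witnesses themselves need not be. Induction in $N$ then shows that some element has an infinite but small set of $\prec$-predecessors.
\item By Lemma \ref{basic}(a), no expansion of $H$ by witnesses for $\sigma$ is resplendent.
\end{enumerate}

\subsection{From $G$ to $H$}

For $u,v\in\omega$, let $uEv$ hold if the $u$th binary digit of $v$ is $1$ or the $v$th binary digit of $u$ is $1$. Then $G=(\omega,E)$ is the countable random graph \cite{Rado}. We use two well-known facts about it. Every countable model of $\Th(G)$ is isomorphic to $G$. Any two tuples of $G$ with the same equalities and edges are mapped to each other by an automorphism.

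For each $\Sigma^1_1$ formula $\psi(z)=\exists R\,\theta(R,z)$ in the vocabulary of graphs, choose relations $W_\psi$ on $\omega$ so that the sections $W_\psi(b,\cdot)$ are witnesses for $\psi(b)$ whenever $G\models\psi(b)$. Let
$$N_0=(\omega,+,\cdot,<,(W_\psi)_\psi).$$
The vocabulary of $N_0$ is countable, and $N_0$ satisfies induction for all its formulas.

The MacDowell--Specker theorem says that a model of $\PA$ in a countable vocabulary, with induction for all formulas, has a proper elementary end extension \cite{MS}, \cite[Chapter 2]{KS}. By the L\"owenheim--Skolem theorem the extension can be taken to have the same cardinality. Apply this $\kappa$ times, starting from $N_0$ and taking unions at limit stages. We get an elementary extension $N$ of $N_0$ of cardinality $\kappa$. Since $\kappa$ is regular,
\begin{equation}\label{like}
\text{a subset of $N$ is small if and only if it is bounded in $(N,<)$.}
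\end{equation}
Let $H$ be the graph on $N$ given by the formula that defines $E$. Then $H\equiv G$. For each $n\in N$, the vertex $2^n-1$ is adjacent to all $u<n$. Hence, by (\ref{like}),
\begin{equation}\label{common}
\text{every small set of vertices of $H$ has a common neighbour.}
\end{equation}

\begin{lem}\label{respl}
The graph $H$ is resplendent.
\end{lem}
\begin{proof}
Suppose that $\psi(a)=\exists R\,\theta(R,a)$ is consistent with $H$. Let $\delta(z)$ be the quantifier-free formula that lists all equalities, inequalities, edges and non-edges of the tuple $a$. Take a countable model of $\Th(H,a)\cup\{\theta\}$. Its graph is isomorphic to $G$, and the isomorphism can be chosen to send the interpretation of $a$ to any given tuple $b$ with $G\models\delta(b)$. Thus $G\models\psi(b)$ for all such $b$, and
$$N_0\models\forall z\,\big(\delta(z)\rightarrow\theta(W_\psi(z,\cdot),z)\big).$$
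This first-order sentence also holds in $N$. So the relations $W_\psi^N(a,\cdot)$ are witnesses for $\psi(a)$ in $H$.
\end{proof}

\subsection{The sentence $\sigma$}

\begin{defn}\label{sigma}
The $\Sigma^1_1$ sentence $\sigma$ says that there are a binary relation $\prec$ and a unary function $p$ such that:
\begin{enumerate}
\item[(S1)] $\prec$ is a linear order of the vertices with a least element, and every element has an immediate successor;
\item[(S2)] $p$ is injective, and $p(x)Ep(y)$ holds exactly when one of $x,y$ is the immediate successor of the other;
\item[(S3)] for all $b$ and $y$ there is a vertex $v$ such that, for every $u\prec b$,
$$vEu\iff u=p(x)\text{ for some }x\prec y.$$
\end{enumerate}
\end{defn}

\begin{lem}\label{true}
The sentence $\sigma$ is true in $H$.
\end{lem}
\begin{proof}
In $G$, let $\prec$ be $<$, and put $p(0)=0$ and $p(x+1)=2^{p(x)}$. The function $p$ is strictly increasing. The only neighbour of $p(x+1)$ below $p(x+1)$ is $p(x)$, which gives (S2). For (S3), take
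$$v=2^b+\sum\{2^u\mid u<b\text{ and }u=p(x)\text{ for some }x<y\}.$$
These witnesses are definable in $N_0$, so the same definitions give witnesses in $H$.
\end{proof}

The witnesses just described have small initial segments, by (\ref{like}). We now show that no other choice can avoid this.

\subsection{Finding a small initial segment}

A subset of $N$ is \emph{$N$-finite} if it is bounded and definable in $N$. Such a set is coded by an element of $N$. Therefore each first-order fact about coded finite sets in $N_0$ holds of the $N$-finite sets.

\begin{prop}\label{small}
Let $\prec$ and $p$ be any witnesses for $\sigma$ in $H$. Then there is a vertex $c$ such that $\{x\mid x\prec c\}$ is infinite and small.
\end{prop}
\begin{proof}
Let $e_0\prec e_1\prec\cdots$ be the first $\omega$ elements of the order $\prec$. They exist by (S1). We proceed in four steps.

\begin{itemize}
\item[Step 1] We show that every small set has a strict upper bound in $\prec$.

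Suppose that the small set $Y$ has none. Then for every vertex $u$ there is $b\in Y$ with $u\preceq b$. For each $b\in Y$, apply (S3) to the successor of $b$ and to $y=e_0$. This gives a vertex $v_b$ that is adjacent to no $u\preceq b$. The set $\{v_b\mid b\in Y\}$ is small, so by (\ref{common}) it has a common neighbour $u$. But $u\preceq b$ for some $b\in Y$, and then $u$ is not adjacent to $v_b$. This is a contradiction.

\item[Step 2] We find pieces of the path that are $N$-finite.

By (\ref{like}) there is $n\in N$ such that $F=\{u\mid u<n\}$ contains all the vertices $p(e_k)$, $k\in\omega$. The set $F$ is small. By Step 1 there is $b$ with $u\prec b$ for all $u\in F$. For a vertex $y$, put
$$P_y=F\cap\{p(x)\mid x\prec y\}.$$
By (S3) there is a vertex $v$ with $P_y=\{u<n\mid vEu\}$. The right-hand side does not mention $\prec$ or $p$. Hence every $P_y$ is $N$-finite.

Since $p$ is injective, $p^{-1}[F]$ is small, and it has a strict upper bound $y^*$ in $\prec$. So the set
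$$P=F\cap\mathrm{ran}(p)=P_{y^*}$$
is $N$-finite as well.

\item[Step 3] We find a small initial segment of $\prec$ that contains all $e_k$.

Call a subset of $P$ \emph{closed} if it contains $p(e_0)$ and contains every vertex of $P$ adjacent to one of its members. In $N_0$, each vertex of a finite graph has a connected component. Consequently, among the $N$-finite closed subsets of $P$ there is a least one, $Q$. Let $D=p^{-1}[Q]$. This set is small. All $p(e_k)$ lie in $P$ and consecutive ones are adjacent, so $D$ contains every $e_k$.

Let $y\notin D$. We claim that the $N$-finite set $Q\cap P_y$ is closed. It contains $p(e_0)$, because $y\ne e_0$. Suppose that $p(x)\in Q$ with $x\prec y$, and that $p(x')\in P$ is adjacent to $p(x)$. By (S2), $x'$ is the immediate predecessor or the immediate successor of $x$, so $x'\preceq y$. As $Q$ is closed, $x'\in D$, so $x'\neq y$. Thus $x'\prec y$ and $p(x')\in Q\cap P_y$, which proves the claim.

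By the minimality of $Q$ we get $Q\subseteq P_y$. In other words, all elements of $D$ precede $y$. Since $y\notin D$ was arbitrary, $D$ is an initial segment of $\prec$.

\item[Step 4] We show that $D\ne\{e_k\mid k\in\omega\}$.

Otherwise, by (S2), the graph induced on $Q$ would have one vertex of degree $1$, and all its other vertices would have degree $2$. No finite graph is like this, since the sum of its degrees is even. The non-existence of such a finite set of vertices is a first-order fact about $N_0$. It therefore applies to the $N$-finite set $Q$, and we have a contradiction.
\end{itemize}

Choose $c\in D$ different from all $e_k$. The set of its predecessors contains every $e_k$ and is contained in $D$. It is therefore infinite and small.
\end{proof}

We can now prove our main result.

\begin{thm}\label{main}
For every regular uncountable cardinal $\kappa$ there is a graph of cardinality $\kappa$, elementarily equivalent to the random graph, that is resplendent but not chronically resplendent.
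\end{thm}
\begin{proof}
The graph $H$ is resplendent by Lemma \ref{respl}, and it satisfies $\sigma$ by Lemma \ref{true}. Let $\prec$ and $p$ be any witnesses for $\sigma$. By Proposition \ref{small}, the model $(H,\prec,p)$ defines an infinite set of cardinality less than $\kappa$. By Lemma \ref{basic}(a), it is not resplendent.
\end{proof}

\begin{cor}
In $H$, every sentence of $\I$ with parameters is equivalent to the conjunction of its approximations. However, there is a true sentence $\phi$ such that this fails in $(H,X)$ for every team $X$ witnessing $\phi$. There is no exact general model over $H$.
\end{cor}
\begin{proof}
Let $\phi$ be the translation of $\sigma$ given by Lemma \ref{trans}. Each $(H,X)$ defines witnesses for $\sigma$, so it defines a small infinite set and is not resplendent. Now apply Proposition \ref{three} and Theorem \ref{main}.
\end{proof}

\section{Back to arithmetic}\label{arith}

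The graph $H$ was obtained by forgetting the arithmetic of $N$. We now show that nothing of the kind can happen when a sound enough arithmetic is part of the model. A model of $\PA$ is \emph{$\Pi_1$-sound} if it satisfies every true $\Pi_1$ sentence. We use the arithmetized completeness theorem in the following form.

\begin{prop}[see {\cite[Chapter 13]{Kaye}}]\label{act}
Let $A\models\PA$, and let $U$ be an $A$-definable set of sentences in a finite vocabulary that is consistent in the sense of $A$. Then some model definable in $A$ satisfies all standard sentences of $U$.
\end{prop}

\begin{lem}\label{expand}
Let $M$ be resplendent, and suppose that a $\Pi_1$-sound model $A$ of $\PA$ is definable in $M$. Let $\Theta(R,a)$ be a recursive set of sentences, with finitely many new relation symbols $R$ and parameters $a$, that is consistent with $\Th(M,a)$. Then there are relations $R$ on $M$ that satisfy $\Theta$ and for which $(M,R)$ is resplendent.
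\end{lem}
\begin{proof}
Put $U=\Theta\cup\Th(M,a)$, and write $k\in t$ for ``the $k$th binary digit of $t$ is $1$ in $A$''. Consider the type in $t$ that contains $t\in A$ and, for each $k\in\omega$, one of the following formulas:
\begin{itemize}
\item $k\in t$, if $k$ is the G\"odel number of a member of $\Theta$;
\item $k\in t\leftrightarrow\chi$, if $k$ is the G\"odel number of a sentence $\chi\notin\Theta$ in the vocabulary of $(M,a)$;
\item $k\notin t$, in all other cases.
\end{itemize}
This type is recursive and finitely satisfiable. Since $M$ is recursively saturated, some $t$ realizes it. The standard members of $t$ are then exactly the G\"odel numbers of the sentences in $U$. Recursive saturation also shows that $A$ is nonstandard.

Let $\Con(t,x)$ be the arithmetical formula saying that those members of $t$ below $x$ which are sentences in the vocabulary of $U$ form a consistent set. For standard $n$, the formula $\Con(t,n)$ is equivalent in $A$ to the consistency statement of a finite subset of $U$. That statement is a true $\Pi_1$ sentence, so $A\models\Con(t,n)$. By overspill, $A\models\Con(t,c)$ for some nonstandard $c$.

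Proposition \ref{act} now gives a model $(K,R',b)$ of $U$ that is definable in $A$, and hence in $M$. Here $K$ has the vocabulary of $M$, and $b$ interprets the constants for $a$. We have $(K,b)\equiv(M,a)$, so Lemma \ref{basic}(c) gives an isomorphism from $(M,a)$ onto $(K,b)$. Let $R$ be the preimage of $R'$. Then $R$ satisfies $\Theta$. Moreover, $(M,R)$ is isomorphic to $(K,R')$, which is resplendent by Lemma \ref{basic}(b).
\end{proof}

\begin{thm}\label{positive}
Let $M$ be resplendent, and suppose that a $\Pi_1$-sound model $A$ of $\PA$ is definable in $M$. Then $M$ is chronically resplendent. It is totally resplendent if and only if the nonstandard part of $A$ has a countable coinitial subset.
\end{thm}
\begin{proof}
The first claim is Lemma \ref{expand} for a single sentence.

Suppose that $R_0,R_1,\ldots$ show that $M$ is totally resplendent. For each formula $\chi(u,v,z)$ in the vocabulary of some $M_l$, let $C_\chi$ be the set of those $c\in A$ for which some instance $\chi(u,v,a)$ defines a bijection from $M$ onto the interval $[0,c]$ of $A$. This set is definable in $M_l$ and contains no standard number. As $M_l$ is recursively saturated, there is a nonstandard $e_\chi\in A$ below all members of $C_\chi$. On the other hand, Lemma \ref{basic}(a) and total resplendency show that every nonstandard $c$ belongs to some $C_\chi$. So the countably many elements $e_\chi$ are coinitial in the nonstandard part.

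Conversely, let $c_0,c_1,\ldots$ be nonstandard and coinitial in the nonstandard part. We expand $M$ in $\omega$ stages. At each stage we add finitely many relations by Lemma \ref{expand}, so the current expansion is always resplendent, and it still defines $A$.

Let $\psi(z)=\exists S\,\theta(S,z)$ be a $\Sigma^1_1$ formula in the vocabulary of some stage. By Lemma \ref{trans} and Propositions \ref{han} and \ref{three}(a), there is a recursive sequence of first-order formulas $\psi_i(z)$ such that $\psi(a)$ holds in the expansion if and only if all $\psi_i(a)$ do. For this $\psi$ we carry out the following tasks.
\begin{enumerate}
\item At some later stage we add a relation $B$ that satisfies
$$\forall z\,\big(B(i,z)\leftrightarrow\psi_i(z)\big)\qquad\text{for all standard }i\in A.$$
Some relation on $M$ satisfies these sentences, so Lemma \ref{expand} applies.
\item For each $n$, let $D_n$ be the set of tuples $a$ such that $B(i,a)$ holds for all $i<c_n$ in $A$. Every $a\in D_n$ satisfies all $\psi_i$, and hence $\psi$. Choosing witnesses for each $a\in D_n$, we see that
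$$\exists S_n\forall z\,\big(z\in D_n\rightarrow\theta(S_n(z,\cdot),z)\big)$$
is true. At some stage after $B$ has been added, we add witnesses $S_n$ for this sentence.
\end{enumerate}
There are only countably many tasks in all, so they can be arranged in $\omega$ stages.

Now assume that $\psi(a)$ is true. Then $B(i,a)$ holds for all standard $i$. The stage at which $B$ was added is recursively saturated, so there is a nonstandard $c$ such that $B(i,a)$ holds for all $i<c$. Take $n$ with $c_n\le c$. Then $a\in D_n$, and the relations $S_n(a,\cdot)$ are definable witnesses for $\psi(a)$. Finally, list the added relations as $R_0,R_1,\ldots$. Each $M_k$ is a reduct of some stage, so it is resplendent by Lemma \ref{basic}(b). Thus $M$ is totally resplendent.
\end{proof}

\begin{thm}
Resplendency, chronic resplendency and total resplendency are pairwise distinct for models of cardinality $\aleph_1$.
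\end{thm}
\begin{proof}
Theorem \ref{main} separates the first two notions. By Theorem \ref{positive}, it remains to find a resplendent model of $\Th(\omega,+,\cdot)$ of cardinality $\aleph_1$ whose nonstandard part has no countable coinitial subset.

We build countable models $B_\alpha$, $\alpha<\omega_1$, in increasing countable vocabularies. For $\alpha<\beta$, the reduct of $B_\beta$ to the vocabulary of $B_\alpha$ will be an elementary extension of $B_\alpha$. Start with $B_0=(\omega,+,\cdot)$, and take unions at limit stages.

Given $B_\alpha$, use compactness to find a countable elementary extension with a nonstandard element below all nonstandard elements of $B_\alpha$. By realizing recursive types along a further elementary $\omega$-chain, we may assume that its arithmetical reduct is recursively saturated, and hence resplendent. Obtain $B_{\alpha+1}$ by adding, as new relations, witnesses for all $\Sigma^1_1$ sentences with parameters that are true in this reduct.

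Let $M$ be the arithmetical reduct of the union. A $\Sigma^1_1$ sentence consistent with $M$ has its parameters in some $B_\alpha$. It receives witnesses in $B_{\alpha+1}$, and by elementarity these extend to witnesses in $M$. So $M$ is resplendent. Every countable set of nonstandard elements lies in some $B_\alpha$, so it has a nonstandard strict lower bound in $B_{\alpha+1}$.
\end{proof}

\section{Examples and open questions}

\begin{exa}
No resplendent expansion of the graph $H$ defines a model of $\PA$, sound or not. Suppose that such an expansion $H'$ defines $A\models\PA$. The definitions of $E$ and of the witnesses in Lemma \ref{true} work in $\PA$. They give a model $(G',\prec,p)$ of (S1)--(S3), definable in $A$, in which $G'$ satisfies the extension axioms of the random graph. So $G'\equiv H$. By Lemma \ref{basic}, $G'$ is isomorphic to $H$ and $(G',\prec,p)$ is resplendent. This contradicts Proposition \ref{small}.
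\end{exa}

\begin{exa}
The integers are definable in the field $\mathbb{Q}$ \cite{Rob}. Hence every field elementarily equivalent to $\mathbb{Q}$ defines a model of true arithmetic. By Theorem \ref{positive}, such a field is chronically resplendent as soon as it is resplendent. Its resplendent expansions again satisfy the hypothesis of that theorem, so witnessing teams can be chosen one after another without losing (\ref{exact}).
\end{exa}

Several questions remain.

\begin{itemize}
\item Is $\Pi_1$-soundness needed for the first claim of Theorem \ref{positive}? Our proof finds the expansion as an inner model, and without soundness there need not be a suitable inner model.
\item Does every chronically resplendent model have \emph{chronically} resplendent witnesses for all its true $\Sigma^1_1$ sentences? This holds for the models of Theorem \ref{positive}.
\item Which complete theories have a resplendent model that is not chronically resplendent? We do not know the answer for dense linear orders or for stable theories.
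\item Is there a counterexample of singular cardinality? The proof of Proposition \ref{small} uses the regularity of $\kappa$ through (\ref{like}).
\end{itemize}

\end{document}
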